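# A Euclidean algorithm for bricks and the picture space of a Nakayama algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson and Igusa proved that the $\tau$-cluster morphism category of a $\tau$-tilting finite algebra is cubical, that its fundamental group is the picture group, and that for Nakayama algebras its classifying space is locally CAT(0). We give a short proof of all three statements over any field. The Nakayama hypothesis enters through one elementary lemma, a Euclidean algorithm for bricks. The proof needs no arc model, no mutation of semibrick pairs, and no faithful group functor.

## 1. Introduction

Let $\Lambda$ be a basic finite-dimensional algebra over an arbitrary field, with $n$ simple modules. Write $\mathfrak W$ for its $\tau$-cluster morphism category and $G(\Lambda)$ for its picture group. We prove Theorems A, B and C of Hanson–Igusa [HI1].

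**Theorem.** *Suppose that $\Lambda$ is $\tau$-tilting finite.*

**(A)** *The category $\mathfrak W$ is cubical, and its classifying space $B\mathfrak W$ is a finite cube complex of dimension $n$.*

**(B)** *There is an isomorphism $\pi_1(B\mathfrak W)\cong G(\Lambda)$.*

**(C)** *If $\Lambda$ is a Nakayama algebra, then $B\mathfrak W$ is locally CAT(0), and hence is a $K(G(\Lambda),1)$. In particular, it has the same cohomology as $G(\Lambda)$, and $G(\Lambda)$ has cohomological dimension at most $n$.*

### Previous proofs

The theorem extends work of Igusa [I] and Igusa–Todorov [IT] on hereditary algebras. The proofs of (C) known to me use Igusa's criterion [I], which leaves two substantial tasks.

The first is to show that 2-simple minded collections are governed by pairwise conditions. In [HI1], bricks are modelled by arcs in a punctured disk. Their intersections are classified, and maximal arc patterns are shown to generate the derived category. A second proof [HI2], which also covers "Nakayama-like" algebras, develops a mutation theory for semibrick pairs. See also [BaH].

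The second task is to construct a faithful functor from $\mathfrak W$ to a group. This is done with a brick algebra in [HI1] and a $0$-Hall algebra in [HI2]. Much more general constructions now exist, using Ringel–Hall algebras or scattering diagrams [BHK, Bø, T]. In particular, over an algebraically closed field, pairwise compatibility of last factors is known to imply that $B\mathfrak W$ is locally CAT(0) [Bø, Corollary 3.3].

Part (A) also follows from the description of $\mathfrak W$ by the $g$-vector fan [STTW, K]. The proof of (B) in [HI1] constructs a second CW structure, using the theorem that support $\tau$-tilting complexes are spheres.

### What is new

1. **Pairwise compatibility.** We neither enlarge nor mutate a compatible set of signed bricks. We show that it is *already* a 2-simple minded collection in a wide subcategory. This follows from Lemma 1, whose proof replaces a brick by a kernel or cokernel and uses induction on length.
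2. **No faithful functor is needed.** Every vertex link of $B\mathfrak W$ is the join of a flag complex with a link in one fixed simplicial complex $\Delta$. Gromov's local criterion therefore applies directly. Faithfulness becomes a corollary.
3. **The fundamental group** is computed from its edge-path presentation, without a second cell structure or the sphere theorem.

The decomposition of a link into incoming and outgoing parts is due to Igusa [I]. The reduction to target $0$, the identification of last factors with simple minded collections, and the functor $\beta$ of Section 6 come from [HI1]. All of these are proved here. We quote only general background that [HI1] also uses, listed in the next section.

## 2. Definitions and quoted results

Modules are finitely generated and taken up to isomorphism. An algebra is *Nakayama* if all its indecomposable modules are uniserial. Such an algebra is representation-finite, hence $\tau$-tilting finite, and its opposite is also Nakayama.

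A *brick* is a module whose endomorphism ring is a division ring. A *semibrick* is a set of pairwise Hom-orthogonal bricks. A full subcategory is *wide* if it is closed under kernels, cokernels and extensions. For a semibrick $\mathcal S$, the category $\operatorname{Filt}\mathcal S$ of modules filtered by $\mathcal S$ is wide, with simple objects $\mathcal S$ [R]. The rank $\operatorname{rk}V$ of a wide subcategory is its number of simple objects.

A *signed brick* is an object $S^+=S$ or $S^-=S[1]$, where $S$ is a brick. A set $\mathcal X^+\cup\mathcal Y^-$ of signed bricks is a *semibrick pair* if $\mathcal X$ and $\mathcal Y$ are semibricks and
$$\operatorname{Hom}(\mathcal X,\mathcal Y)=0=\operatorname{Ext}^1(\mathcal X,\mathcal Y).$$
It is a *2-simple minded collection* (2-smc) of a wide subcategory $V$ if, in addition, its bricks lie in $V$ and generate $D^b(V)$ as a thick subcategory [BY, Remark 4.11]. Note that Hom and $\operatorname{Ext}^1$ are the same in $V$ as in $\operatorname{mod}\Lambda$.

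### 2.1. $\tau$-tilting theory

A *$\tau$-rigid pair* is a basic object $U=M\oplus P[1]$, with $P$ projective and $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. Write $|U|$ for its number of indecomposable summands. The pair is *complete*, or support $\tau$-tilting, if $|U|$ is the rank of the module category. Put
$$J(U)=M^\perp\cap{}^\perp(\tau M)\cap P^\perp,\qquad \mathcal T(U)=\operatorname{Fac}M,$$
where $\perp$ denotes vanishing of Hom.

From now on $\Lambda$ is $\tau$-tilting finite, meaning that there are finitely many $\tau$-rigid pairs.

**(F1)** [J, DIJ, DIRRT] The category $J(U)$ is wide of rank $n-|U|$, and is equivalent to the module category of a $\tau$-tilting finite algebra. Every wide subcategory has this form.

Thus these definitions and facts apply inside every wide subcategory $V$. We write $J_V$ for $J$ computed there.

**(F2)** [AIR, DIJ, DIRRT] The map $U\mapsto\mathcal T(U)$ is a bijection from complete pairs of $V$ to torsion classes of $V$. A $\tau$-rigid pair $U'$ with $|U'|=\operatorname{rk}V-1$ has exactly two completions $U^+$ and $U^-$. The class $\mathcal T(U^+)$ covers $\mathcal T(U^-)=\mathcal T(U')$, and every cover arises in this way. Moreover,
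$$\mathcal T(U^+)\cap\mathcal T(U^-)^\perp=J_V(U')=\operatorname{Filt}S$$
for a unique brick $S$, the *label* of the cover.

**(F3)** [A, Theorems 3.3 and 3.12], building on [KY, BY]. Given a complete pair $U$ of $V$, take $S^+$ for each label of a cover going down from $\mathcal T(U)$, and $S^-$ for each label of a cover going up. This gives a bijection from complete pairs of $V$ to 2-smcs of $V$. Every 2-smc of $V$ has $\operatorname{rk}V$ elements.

**(F4)** [DIRRT, Section 4] If a torsion class $\mathcal T$ covers distinct classes $\mathcal T_1$ and $\mathcal T_2$, then $[\mathcal T_1\cap\mathcal T_2,\mathcal T]$ is a *polygon*: its Hasse diagram consists of two chains meeting only at their endpoints.

The *picture group* $G(\Lambda)$ has a generator $X_S$ for each brick $S$. Each polygon of torsion classes of $\operatorname{mod}\Lambda$ gives a relation: the products of the generators labelling its two sides, read from top to bottom, are equal.

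### 2.2. The category

The category $\mathfrak W$ was constructed by Buan and Marsh [BM]. Its objects are the wide subcategories of $\operatorname{mod}\Lambda$. The morphisms out of $V$ are the symbols $[U]\colon V\to J_V(U)$, one for each $\tau$-rigid pair $U$ of $V$.

For $U=M\oplus P[1]$, Buan and Marsh define a bijection $\mathcal E_U$ from the pairs $Z$ for which $U\oplus Z$ is a $\tau$-rigid pair to the $\tau$-rigid pairs of $J_V(U)$. It preserves decompositions into indecomposables. Composition is given by
$$[\mathcal E_U(Z)]\circ[U]=[U\oplus Z].\tag{1}$$
We need only one further feature of their definition [BM, Section 3]. For indecomposable $Z$, the object $\mathcal E_U(Z)$ is a module exactly when $Z$ is a module outside $\operatorname{Fac}M$.

The *rank* of $[U]\colon V\to W$ is $|U|=\operatorname{rk}V-\operatorname{rk}W$. Rank is additive, and the morphisms of rank zero are the identities. In a factorization $f=he$, we call $e$ a *first factor* if it has rank one, and $h$ a *last factor* if it has rank one.

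A category with an additive rank function is *cubical* [I] if every morphism $f$ of rank $k$ has the following properties:

- Its category of factorizations is the Boolean lattice of rank $k$.
- The functor sending a factorization to its middle object is an embedding.
- It is determined by its $k$ first factors, and also by its $k$ last factors.

### 2.3. Cube complexes

A cube complex is obtained by gluing unit Euclidean cubes along faces by isometries. Two cubes may meet in more than one face; these are the "cubed complexes" of [BrH]. A simplicial complex is *flag* if every set of pairwise adjacent vertices is a face. Our face posets include the empty face.

**(F5)** (Gromov's link condition and the Cartan–Hadamard theorem [BrH, II.5.20 and II.4.1].) A finite connected cube complex is locally CAT(0) if and only if every vertex link is a flag simplicial complex. In that case its universal cover is CAT(0), hence contractible.

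## 3. The Euclidean algorithm

Call a homomorphism *mixed* if it is nonzero, not injective and not surjective. Call a set of nonzero modules *unmixed* if there is no mixed map between its members, endomorphisms included. The members of such a set are bricks.

**Lemma 1.** *Let $\mathcal A$ be a finite unmixed set of modules over a Nakayama algebra. Then there is a wide subcategory $V\supseteq\mathcal A$ such that $\mathcal A$ generates $D^b(V)$.*

*Proof.* We use induction on the sum of the lengths of the members of $\mathcal A$. If $\mathcal A$ is a semibrick, take $V=\operatorname{Filt}\mathcal A$.

Otherwise there are nonzero noninvertible maps between members of $\mathcal A$. For each such map, exactly one of the kernel and cokernel is nonzero. Call its length the *defect*, and choose a map of least defect. The lemma is invariant under vector space duality, so we may assume that this map is surjective:
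$$0\longrightarrow N\longrightarrow A\longrightarrow B\longrightarrow0,\qquad A,B\in\mathcal A.$$
We claim that $\mathcal A\cup\{N\}$ is unmixed. Let $C\in\mathcal A$.

*Maps $C\to N$.* The composite of a nonzero such map with $N\subsetneq A$ is not surjective. It is therefore injective.

*Maps $N\to C$.* Suppose that $\varphi\colon N\to C$ is mixed. The injective hull $E$ of the uniserial module $C$ is indecomposable, hence uniserial. Extend $\varphi$ to $\psi\colon A\to E$. If $\psi(A)\subsetneq C$, then $\psi$ gives a mixed map $A\to C$, which is impossible. Hence $C\subseteq\psi(A)$.

Since $A$ is uniserial and $\psi(N)\ne0$, we have $\ker\psi\subseteq N$. So there is a map
$$C\hookrightarrow\psi(A)\twoheadrightarrow\psi(A)/\varphi(N)\cong A/N\cong B$$
with kernel $\varphi(N)$. As $\varphi$ is mixed, this kernel is nonzero, is a proper submodule of $C$, and is shorter than $N$. This contradicts the minimality of the defect.

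*Maps $N\to N$.* A mixed endomorphism of $N$ would give a mixed map $N\to A$, which we have just excluded.

This proves the claim. The set $\mathcal A'=(\mathcal A\setminus\{A\})\cup\{N\}$ is therefore unmixed and has smaller total length. By induction, it generates $D^b(V)$ for some wide $V\supseteq\mathcal A'$. The exact sequence shows that $A\in V$, and that $N$ lies in the triangulated subcategory generated by $A$ and $B$. Hence $\mathcal A$ generates $D^b(V)$. ∎

## 4. Morphisms out of and into an object

Let $\Sigma(V)$ be the simplicial complex whose faces are the $\tau$-rigid pairs of $V$, viewed as sets of indecomposable summands. It is flag, because $\tau$-rigidity is a pairwise condition. Formula (1) and the bijectivity of $\mathcal E$ give the following at once.

**Lemma 2.** *For $\tau$-rigid pairs $U,U'$ of $V$, a morphism $h$ with $[U]=h\circ[U']$ exists if and only if $U'$ is a summand of $U$, and it is then unique. Thus the category of morphisms out of $V$ is the face poset of $\Sigma(V)$.* ∎

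We now describe morphisms into an object, beginning with the object $0$. A wide subcategory of rank one is $\operatorname{Filt}S$ for a unique brick $S$. By (F2), its complete pairs are $P$ and $P[1]$, where $P$ is its indecomposable projective. We identify signed bricks with the rank one morphisms to $0$ by writing
$$S^+=[P],\qquad S^-=[P[1]].$$

In the situation of (F2), the summand added to $U'$ is a module outside $\mathcal T(U')$ in the case of $U^+$, but not in the case of $U^-$. The stated property of $\mathcal E$ therefore gives
$$[U^+]=S^+\circ[U'],\qquad [U^-]=S^-\circ[U'].\tag{2}$$

For $g\colon V\to0$, let $L(g)$ be its set of last factors, viewed as signed bricks.

**Lemma 3.**

(a) *The map $L$ is a bijection from morphisms $V\to0$ to 2-smcs of $V$.*

(b) *The source of $g\colon V\to 0$ is the smallest wide subcategory containing the bricks of $L(g)$. Hence $L(g)$ determines $g$ among all morphisms to $0$.*

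(c) *Sending a factorization $g=hf$ to $L(h)$ is a bijection from the factorizations of $g$ to the subsets of $L(g)$.*

*Proof.* Write $g=[U_1\oplus\dots\oplus U_k]$ with each $U_i$ indecomposable. For $I\subseteq\{1,\dots,k\}$, put $U_I=\bigoplus_{i\in I}U_i$. By Lemma 2, the factorizations of $g$ are $g=h_I\circ[U_I]$, one for each $I$. The last factors are the morphisms $\ell_j=h_{j^c}$, where $j^c$ is the complement of $\{j\}$.

(a) By (2), the $\ell_j$ are exactly the signed bricks in (F3). This proves (a), and shows that the $\ell_j$ are distinct.

(b) Let $V'$ be a wide subcategory containing these bricks. The complexes in $D^b(V)$ with all cohomology in $V'$ form a thick subcategory containing $L(g)$. This is all of $D^b(V)$, so $V\subseteq V'$. Now apply (a).

(c) If $j\notin I$, then $[U_{j^c}]=e\circ[U_I]$ for some $e$. The uniqueness in Lemma 2 gives $h_I=\ell_je$. Hence $L(h_I)\supseteq\{\ell_j:j\notin I\}$. Both sets have $k-|I|$ elements, so they are equal. ∎

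By (c), the sets $L(g)$, as $g$ runs over all morphisms to $0$, form a simplicial complex $\Delta$. Its faces have two descriptions:

- By (a), they are the 2-smcs of wide subcategories.
- By (c), and since every object receives a morphism from $\operatorname{mod}\Lambda$, they are the subsets of 2-smcs of $\operatorname{mod}\Lambda$. These are called *completable* semibrick pairs.

For each object $W$, let $z_W=[P_W[1]]\colon W\to0$, where $P_W$ is the basic projective generator of $W$. This morphism corresponds to the zero torsion class. Let $\Delta_W$ be the link of the face $L(z_W)$ in $\Delta$.

**Lemma 4.** *The map $f\mapsto L(z_Wf)\setminus L(z_W)$ identifies the category of morphisms into $W$ with the face poset of $\Delta_W$, ordered by reverse inclusion. Morphisms of rank $k$ correspond to faces with $k$ vertices.*

*Proof.* Let $g$ and $h$ be morphisms to $0$. By Lemma 3(b) and (c), the equation $g=hf$ has a solution $f$ if and only if $L(h)\subseteq L(g)$, and the solution is unique. Taking $h=z_W$ gives the bijection on objects.

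Uniqueness also shows that $f=f'e$ is equivalent to $z_Wf=z_Wf'e$. The latter equation has exactly one solution $e$ if $L(z_Wf')\subseteq L(z_Wf)$, and none otherwise. The assertion about ranks follows from Lemma 3(a). ∎

**Proposition 5.** *If $\Lambda$ is Nakayama, then a semibrick pair is a face of $\Delta$ if and only if its bricks form an unmixed set. In particular, $\Delta$ is flag.*

*Proof.* By Lemma 1, an unmixed semibrick pair is a 2-smc of a wide subcategory, hence a face of $\Delta$.

Conversely, consider a 2-smc of $V$, corresponding to a torsion class $\mathcal T$ of $V$. We need only consider maps $Y\to X$ with $X^+$ and $Y^-$ in the collection. By (F2) and (F3), there are torsion classes $\mathcal T'\subset\mathcal T\subset\mathcal T''$ of $V$ with
$$\mathcal T\cap(\mathcal T')^\perp=\operatorname{Filt}X,\qquad \mathcal T''\cap\mathcal T^\perp=\operatorname{Filt}Y.$$
Let $I$ be the image of a nonzero noninjective map $Y\to X$. The torsion-free quotient of $I$ with respect to $\mathcal T$ lies in $\operatorname{Filt}Y$ and is shorter than $Y$, so it is zero. Thus $I\in\mathcal T$. Being a subobject of $X$, it also lies in $(\mathcal T')^\perp$. So $I\in\operatorname{Filt}X$, which forces $I=X$.

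Finally, being a semibrick pair and being unmixed are both pairwise conditions, so $\Delta$ is flag. ∎

## 5. Cubes and links

**Proof of (A).** Let $f\colon V\to W$ have rank $k$. By Lemma 2, its factorizations form a Boolean lattice of rank $k$. Its first factors are the vertices of its face in $\Sigma(V)$. By Lemma 4, its last factors are the vertices of its face in $\Delta_W$. Either set therefore determines $f$.

For $\sigma\in\Delta$, let $V_\sigma$ be the smallest wide subcategory containing its bricks. By Lemma 3, it has rank $|\sigma|$. The factorizations of $f$ are indexed by the faces $\sigma$ with $L(z_W)\subseteq\sigma\subseteq L(z_Wf)$, and their middle objects are the $V_\sigma$. If $V_\sigma=V_\rho$ for two such faces, then both equal $V_{\sigma\cup\rho}$. Comparing ranks gives $\sigma=\rho$. So the middle-object functor is injective on objects. It is faithful because its domain is a poset. Hence $\mathfrak W$ is cubical.

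The classifying space of the factorization poset of $f$ is $[0,1]^k$ with its standard triangulation. It embeds in $B\mathfrak W$ as a cube $Q_f$. The open simplices in the interior of $Q_f$ are precisely the chains of nonidentity morphisms with composite $f$. Every chain has exactly one composite, so the open cubes partition $B\mathfrak W$.

The faces of $Q_f$ are the cubes $Q_b$ arising from factorizations $f=abc$. They are attached by isomorphisms of Boolean lattices, hence by isometries. Thus $B\mathfrak W$ is a finite cube complex with one $k$-cube for each morphism of rank $k$. The largest rank is $n$. ∎

**Proposition 6.** *For any $\tau$-tilting finite algebra, $B\mathfrak W$ is locally CAT(0) if and only if $\Delta$ is flag.*

*Proof.* The morphisms $z_W$ show that $B\mathfrak W$ is connected. A corner of $Q_f$ at the vertex $W$ is a factorization of $f$ through $W$. So the corners of all cubes at $W$ correspond to arbitrary pairs
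$$V\xrightarrow{\ e\ }W\xrightarrow{\ h\ }V'.$$
Passing to a face containing this corner replaces $e$ by a factor ending at $W$ and, independently, $h$ by a factor starting at $W$. By Lemmas 2 and 4, the link of $W$ is therefore the simplicial join
$$\Delta_W*\Sigma(W).$$
For $W=0$ this is $\Delta$. Each $\Sigma(W)$ is flag, and links and joins of flag complexes are flag. The result follows from (F5). ∎

## 6. The fundamental group

**Proof of (B).** The edges $z_V$ with $V\neq0$ form a spanning tree in the nerve of $\mathfrak W$. Composing paths from right to left, the group $\pi=\pi_1(B\mathfrak W,0)$ has one generator $\langle f\rangle$ for each morphism, with relations
$$\langle hf\rangle=\langle h\rangle\langle f\rangle,\qquad \langle z_V\rangle=1.$$

*Step 1: a surjection $\alpha\colon G(\Lambda)\to\pi$.* Put $x_S=\langle S^+\rangle$. Since $S^-=z_{\operatorname{Filt}S}$, equation (2) gives
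$$\langle[U^+]\rangle=x_S\langle[U^-]\rangle$$
for every cover with label $S$, in every wide subcategory. Applying this along the two sides of a polygon shows that the $x_S$ satisfy the polygon relations. So $\alpha(X_S)=x_S$ defines a homomorphism.

For $g\colon V\to0$, apply the same identity along a chain of covers down to the zero torsion class of $V$. This expresses $\langle g\rangle$ as a product of elements $x_S$. Since $\langle f\rangle=\langle z_Wf\rangle$ for every $f\colon V\to W$, the map $\alpha$ is surjective.

*Step 2: products along chains.* For a torsion class $\mathcal T$ of $\operatorname{mod}\Lambda$, let $\gamma(\mathcal T)\in G(\Lambda)$ be the product of the generators labelling a chain of covers from $\mathcal T$ down to $0$.

This is independent of the chain, by induction on $\mathcal T$. Indeed, suppose that two chains first descend to $\mathcal T_1$ and $\mathcal T_2$. If these are equal, the induction hypothesis applies. Otherwise, by induction and (F4), we may change the tails so that the chains follow the two sides of $[\mathcal T_1\cap\mathcal T_2,\mathcal T]$ and then coincide. The polygon relation shows that their products agree.

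For a morphism $[U]\colon\operatorname{mod}\Lambda\to0$, write $\gamma([U])=\gamma(\mathcal T(U))$. By (2),
$$\gamma(S^+e)=X_S\,\gamma(S^-e)\qquad\text{for every }e\colon\operatorname{mod}\Lambda\to\operatorname{Filt}S.\tag{3}$$

*Step 3: a left inverse of $\alpha$.* Given $f\colon V\to W$, choose $u\colon\operatorname{mod}\Lambda\to V$, which exists by (F1). Put
$$\beta(f)=\gamma(z_Wfu)\,\gamma(z_Vu)^{-1}.$$

This does not depend on $u$. To see this, fix a chain of covers in $V$ from the torsion class of $z_Wf$ down to $0$, with labels $S_1,\dots,S_m$. By (2), its $i$th step passes from a morphism $S_i^+e_i$ to $S_i^-e_i$. Applying (3) to each $e_iu$ gives $\beta(f)=X_{S_1}\cdots X_{S_m}$.

For $h\colon W\to W'$, we may therefore compute $\beta(h)$ using $fu$. Cancellation then gives $\beta(h)\beta(f)=\beta(hf)$. Also $\beta(z_V)=1$, so $\beta$ induces a homomorphism $\pi\to G(\Lambda)$. By (3), it sends $x_S$ to $X_S$. Thus $\beta\alpha$ is the identity, and the surjection $\alpha$ is an isomorphism. ∎

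**Proof of (C).** Propositions 5 and 6 show that $B\mathfrak W$ is locally CAT(0). Its universal cover is contractible by (F5). By (A) and (B), it is an $n$-dimensional $K(G(\Lambda),1)$, which gives both assertions about cohomology. ∎

## 7. Two by-products

The two main intermediate results of [HI1] for Nakayama algebras also follow. Neither was used above.

**Corollary 7.** *If $\Delta$ is flag, in particular if $\Lambda$ is Nakayama, then the functor $\beta\colon\mathfrak W\to G(\Lambda)$ is faithful.*

*Proof.* Suppose that $f,f'\colon V\to W$ satisfy $\beta(f)=\beta(f')$. By the proof of (B), their edges in the nerve are homotopic relative to their endpoints. These edges are the main diagonals of $Q_f$ and $Q_{f'}$. Cubes in a CAT(0) cube complex are convex, so the diagonals lift to geodesics with the same endpoints in the universal cover. Geodesics there are unique, so $f=f'$. ∎

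**Corollary 8.** *Let $\mathcal X^+\cup\mathcal Y^-$ be a semibrick pair over a Nakayama algebra. Suppose that it is singly left mutation compatible: for all $X\in\mathcal X$ and $Y\in\mathcal Y$, the minimal left $\operatorname{Filt}X$-approximation $a\colon Y\to E$ is injective or surjective. Then it is completable.*

*Proof.* By Proposition 5, it suffices to show that a nonzero map $\varphi\colon Y\to X$ is not mixed.

If $a$ is surjective, write $\varphi=ba$. The nonzero map $b\colon E\to X$ is surjective, because $X$ is simple in $\operatorname{Filt}X$. So $\varphi$ is surjective.

If $a$ is injective, the simple socle of $Y$ embeds in one of the filtration factors $X$ of $E$. Hence $X$ and $Y$ embed in the same uniserial injective module. Since $\operatorname{Hom}(X,Y)=0$, we have $Y\subsetneq X$ there. Comparing lengths gives $\varphi(Y)\subseteq Y$. As $Y$ is a brick, $\varphi$ is injective. ∎
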